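\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Oc{\mathcal{O}}
\def\Lc{\mathcal{L}}
\def\Jc{\mathcal{J}}
\def\ud{\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}

\title{Exact solution of reversible investment problems\\ with several complementary capital goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner buys and sells $n$ complementary capital goods at proportional costs in order to follow a random demand. The demand is a general one-dimensional diffusion, and the running cost is strongly convex and submodular. This is a degenerate singular control problem in dimension $n+1$ with $n$ coupled controls. We prove that the optimal capacity is an explicit function of the nested extrema of the demand and of the boundaries of subproblems in which some goods are frozen. The formula holds at all times for a planner who starts with low capacity, and after an explicit stopping time for any initial capacity. We then characterize the boundaries by eliminating the goods one at a time, each step requiring two scalar equations and an order condition. For quadratic costs the solution is obtained in closed form from a linear complementarity problem.
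\end{abstract}

\section{Introduction}

Production usually needs several kinds of capacity, such as plants, network and staff, each of which makes the others more useful. When all of them are costly to adjust, the decision to buy one depends on when the others will be bought or sold. This paper determines the optimal policy in such a model.

For a single good the problem is well understood. Abel and Eberly \cite{AE} solved a homogeneous model. More general ones were treated by verification \cite{MZ}, by optimal switching \cite{GT} and by the theory of linear diffusions \cite{A}. Our starting point is the work of Federico and Pham \cite{FP}. They consider a general diffusion demand and a convex cost and, when the cost is quadratic, prove a smooth-fit principle which reduces the two optimal boundaries to two scalar equations. Later works allow a finite horizon \cite{DF} or further state variables \cite{DiF,JKPR}, but still control one variable.

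Much less is known when several variables are controlled. For nondegenerate noise there are regularity theorems, from \cite{SS} to the recent \cite{CQ}, which do not locate the boundaries. An explicit solution for irreversible investment in a separable setting is given in \cite{FFRR}. The closest works are those of Dixit \cite{D}, for two factors of production, and of Eberly and Van Mieghem \cite{EVM}, for any number. The latter prove that a control limit policy is optimal in great generality, and compute it in two special classes of models. For a geometric Brownian shock and a homogeneous supermodular profit, they rank the factors by flexibility. The idea of treating the more flexible goods first comes from these two papers. In a general model, however, no fixed ranking is available. Nor does smooth fit give scalar equations: in the inaction region the value function contains two unknown functions of $n$ variables, and smooth fit yields partial differential equations for them.

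In the present paper we show that the problem can nevertheless be solved for any number of goods, without homogeneity or separability. We do not guess the solution or use smooth fit. The unknowns are the curves $\Gamma^+_I$ and $\Gamma^-_I$ along which all the goods of a set $I$ are bought, or sold, when the other goods are frozen. There are three main results.
\begin{itemize}
\item[-] The optimal capacity is computed from these curves and from the nested extrema of the past demand (Theorem \ref{th:control}).
\item[-] The curves for a set of goods are determined by those for the sets with one good less, through two scalar equations and an order condition (Theorem \ref{th:main}). For $n=1$ these are the equations of \cite{FP}, now without the restriction to quadratic costs.
\item[-] For quadratic costs the recursion can be solved (Theorem \ref{th:quad}). If the demand enters the cost through a single function, the optimal capacity is an affine combination of at most $n$ optimal one-good processes (Corollary \ref{cor:sum}).
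\end{itemize}
The formula for the optimal capacity is valid from time $0$ when the initial capacity is low, and symmetrically when it is high. For an arbitrary initial capacity it is valid once the range of the demand has become wide enough. We do not give a formula for the transient phase before that time.

Two ideas are borrowed from elsewhere. The first is that order-preserving dynamics driven by a scalar input have \emph{return-point memory}, as discovered in the physics of hysteresis \cite{Mi,Se}. Here the dynamics are not prescribed, and we prove this property for the solution of a forward-looking problem. The second is Leahy's observation \cite{L} (see also \cite{BK}) that an investment trigger does not change when the price is reflected at it. We prove a version for several goods. Together they show that, between a purchase of all the goods and the next sale of all the goods, one good can be treated as a parameter.

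Section 2 sets up the problem. Section 3 contains the comparison results and defines the boundaries. Section 4 describes the optimal control, and Section 5 characterizes the boundaries. Section 6 treats quadratic costs and ends with an example. The proof of the optimality conditions is in the Appendix.

\section{The singular stochastic control problem}

We work on the Wiener space of a one-dimensional Brownian motion $W$, with its augmented natural filtration $(\mathcal F_t)$. The demand solves
\[
\ud D_t=\mu(D_t)\,\ud t+\sigma(D_t)\,\ud W_t,\qquad D_0=d\in\Oc:=(d_{\min},d_{\max}).
\]

\begin{Assumption}\label{as:D}
$\mu$ and $\sigma$ are locally Lipschitz on $\Oc$, $\sigma>0$, and $D$ never leaves $\Oc$.
\end{Assumption}

Fix a discount rate $\rho>0$ and put $\Lc f=\rho f-\mu f'-\frac12\sigma^2f''$. Let $\psi,\varphi$ be the increasing and decreasing fundamental solutions of $\Lc f=0$, let $S',m'$ be the scale and speed densities, and let $T_y$ be the hitting time of $y$. Write $Rf(d)=\E\int_0^\infty e^{-\rho t}f(D_t)\,\ud t$. If $f$ is continuous and $R|f|<\infty$, the Green representation of $F=Rf$ \cite[Ch.~II]{BS} gives
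\begin{equation}\label{wr}
\frac{F\psi'-F'\psi}{S'}(d)=\int_{d_{\min}}^d\psi f m',\qquad
\frac{F'\varphi-F\varphi'}{S'}(d)=\int_d^{d_{\max}}\varphi f m'.
\end{equation}

The goods are indexed by $N=\{1,\dots,n\}$. Vectors are ordered componentwise, and $[a,b]=\{c:a\le c\le b\}$. A capacity process starting from $c\in\R^n$ is an adapted c\`adl\`ag process $C$ of finite variation with $C_{0-}=c$. Its minimal decomposition is $C=c+\xi^+-\xi^-$. It is \emph{admissible} if
\[
\|C\|^2:=\E\int_0^\infty e^{-\rho t}|C_t|^2\,\ud t<\infty,\qquad \E\int_0^\infty e^{-\rho t}|\ud C_t|<\infty .
\]
Stieltjes integrals include the jump at time $0$. The value function is $v(c,d)=\inf_C\Jc(c,d;C)$, where
\[
\Jc(c,d;C)=\E\int_0^\infty e^{-\rho t}\big[g(C_t,D_t)\,\ud t+q^+\cdot\ud\xi^+_t+q^-\cdot\ud\xi_t^-\big].
\]

\begin{Assumption}\label{as:g}
All components of $q:=q^++q^-$ are positive. The functions $g$ and $G:=\nabla_cg$ are continuous on $\R^n\times\Oc$, and:
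\begin{itemize}
\item[(i)] for some $\lambda,\Lambda>0$, each $g(\cdot,d)$ is $\lambda$-strongly convex and each $G(\cdot,d)$ is $\Lambda$-Lipschitz;
\item[(ii)] $G_i(c,d)$ is nonincreasing in $d$ and in $c_k$, for all $k\ne i$;
\item[(iii)] $R\big(|g(0,\cdot)|+|G(0,\cdot)|^2\big)<\infty$.
\end{itemize}
\end{Assumption}

Condition (ii) says that a unit of any good is more useful when the demand is higher or when there is more of another good. A negative $q_i^-$ is a resale price. Setting
\[
h^\pm(c,d)=g(c,d)\pm\rho\, q^\pm\cdot c
\]
and integrating by parts, we get
\begin{equation}\label{ibp}
\Jc(c,d;C)+q^+\cdot c=\E\int_0^\infty e^{-\rho t}\big[h^+(C_t,D_t)\,\ud t+q\cdot\ud\xi^-_t\big].
\end{equation}

We use two modifications of the problem, separately or together.
\begin{itemize}
\item[-] \emph{Freezing.} Only the goods in a set $I\subset N$ can be adjusted. The others keep their initial values. The state is still a vector of $\R^n$.
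\item[-] \emph{Reflection.} The demand lives in a nondegenerate interval $J$, relatively closed in $\Oc$, and is instantaneously reflected at the endpoints of $J$ that lie in $\Oc$.
\end{itemize}
The reflected equation has a unique strong solution, which is nondecreasing and continuous in probability in its initial value. Its Green function from a given point is dominated by a multiple of that of $D$, so (iii) remains true.

\begin{Remark}
The assumptions are invariant under $(c,d,q^+,q^-)\mapsto(-c,-d,q^-,q^+)$. Hence each statement below has a \emph{mirror} statement, with purchases and sales exchanged.
\end{Remark}

\section{Optimality and comparison: preliminary results}

In this section $I$ and $J$ are arbitrary and are omitted from the notation.

\subsection{First properties of the optimal capacity}

We start from first-order conditions of a familiar type (see \cite{B} for monotone controls).

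\begin{Proposition}\label{pr:foc}
For each $(c,d)$ there is a unique optimal process. An admissible $C$ is optimal if and only if the continuous process
\[
p_t=\E\Big[\int_t^\infty e^{-\rho(s-t)}G(C_s,D_s)\,\ud s\ \Big|\ \mathcal F_t\Big]
\]
satisfies, for every $i\in I$,
\begin{equation}\label{foc}
-q_i^+\le p_{t,i}\le q_i^-,\qquad (p_{t,i}+q_i^+)\,\ud\xi^+_{t,i}=(q_i^--p_{t,i})\,\ud\xi^-_{t,i}=0 .
\end{equation}
In that case $p_0$ is a subgradient of $v(\cdot,d)$ at $c$.
\end{Proposition}

For the optimal process put
\[
w(c,d)=p_0,\qquad \pi(c,d)=C_0,
\]
and call $c$ \emph{stable at $d$} if $\pi(c,d)=c$. Let $\tau$ be a stopping time. Conditionally on $\mathcal F_\tau$, on $\{\tau<\infty\}$, the process $C_{\tau+\cdot}$ satisfies \eqref{foc}, so it is the optimal process from $(C_\tau,D_\tau)$. We call this the \emph{flow property}. In particular $C_\tau$ is stable at $D_\tau$ and $p_\tau=w(C_\tau,D_\tau)$.

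The main tool compares two optimal processes up to a stopping time.

\begin{Lemma}\label{le:comp}
Let $C,C'$ be optimal for two problems, possibly frozen or reflected in different ways, with demands $D,D'$. Let $K$ be a set of goods adjustable in both, and $\tau$ a stopping time. Assume that on $[0,\tau)$ we have $D\le D'$ and $C_k\le C'_k$ for $k\notin K$. Put $Y_i=(C_i-C_i')^+$ for $i\in K$ and $Y_i=0$ otherwise. Then
\begin{equation}\label{comp}
\lambda\,\E\int_0^\tau e^{-\rho t}|Y_t|^2\ud t\le Y_{0-}\cdot(p_0-p_0')-\E\big[e^{-\rho\tau}Y_\tau\cdot(p_\tau-p'_\tau);\,\tau<\infty\big].
\end{equation}
In particular $C\le C'$ on $[0,\tau)$ if, for every $i\in K$,
\[
\big(c_i\le c_i'\ \text{ or }\ p_{0,i}\le p'_{0,i}\big)\qquad\text{and}\qquad p_{\tau,i}\ge p'_{\tau,i}\ \text{ on }\{\tau<\infty\}.
\]
\end{Lemma}

\begin{proof}
For $i\in K$, \eqref{foc} gives $(p_i-p_i')\,\ud(C_i-C_i')\le0$. The measure $\ud Y_i$ has a density in $[0,1]$ with respect to $\ud(C_i-C_i')$, so $(p-p')\cdot\ud Y\le0$. Before $\tau$ we have $C\le C'+Y$, with equality in the coordinates where $Y_i>0$. By Assumption \ref{as:g},
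\[
Y\cdot\big(G(C,D)-G(C',D')\big)\ge Y\cdot\big(G(C'+Y,D')-G(C',D')\big)\ge\lambda|Y|^2 .
\]
Apply the product rule to $e^{-\rho t}Y_t\cdot(p_t-p_t')$, using that $e^{-\rho t}p_t+\int_0^te^{-\rho s}G(C_s,D_s)\ud s$ is a continuous martingale. Localization is removed by dominated convergence: $|p_i-p_i'|\le q_i$ on $K$, while $e^{-\rho t}|Y_t|$ tends to $0$ and has an integrable supremum. This proves \eqref{comp}. The last claim follows by right-continuity.
\end{proof}

\begin{Lemma}\label{le:basic}
\begin{itemize}
\item[(a)] The optimal process is Lipschitz in $c$ for the norm $\|\cdot\|$. The function $w$ is continuous, and Lipschitz in $c$ with constant $\Lambda^2/(\lambda\rho)$. Hence $w=\nabla_cv$, and a.s.\ $p_t=w(C_t,D_t)$ for all $t$.
\item[(b)] The optimal process, and therefore $\pi$, is nondecreasing in $(c,d)$. If $c\le c'$, $c_i=c_i'$ and $d\le d'$, then $w_i(c,d)\ge w_i(c',d')$.
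\item[(c)] $w(\pi(c,d),d)=w(c,d)$. If $\pi_i(c,d)>c_i$, then $w_i(c,d)=-q_i^+$. If $\pi_i(c,d)<c_i$, then $w_i(c,d)=q_i^-$.
\item[(d)] If $(c-c')\cdot(w(c,d)-w(c',d))\le0$, then $\pi(c,d)=\pi(c',d)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $C,C'$ be optimal from $(c,d),(c',d')$, and let $\eta=\|G(C,D)-G(C,D')\|$. The product rule used above, with $C-C'$ in place of $Y$, and the Cauchy--Schwarz inequality give
\[
\lambda\|C-C'\|^2\le(c-c')\cdot(p_0-p_0')+\eta\|C-C'\|,\qquad \sqrt\rho\,|p_0-p_0'|\le\Lambda\|C-C'\|+\eta .
\]
If $d=d'$, then $\eta=0$, and we get (d) and the Lipschitz bounds. As $d'\to d$, $\eta\to0$ by dominated convergence, since $G(C,D')$ is monotone in $d'$. This proves (a).

The first part of (b) is Lemma \ref{le:comp} with $\tau=\infty$. For $i\in I$, apply \eqref{comp} to the initial data $(c+\eps e_i,d)$ and $(c',d')$, and let $\eps\downarrow0$. For $i\notin I$, use $G_i(C,D)\ge G_i(C',D')$. Finally, (c) follows from the flow property and \eqref{foc} at time $0$.
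\end{proof}

The next lemma is the counterpart of the no-passing rule of \cite{Mi}.

\begin{Lemma}\label{le:trap}
Almost surely the following holds for the optimal process, for all $s\le t$, all $y$, and all $b$ stable at $y$: if $C_s\le b$ and $D\le y$ on $[s,t]$, then $C\le b$ on $[s,t]$.
\end{Lemma}

\begin{proof}
Let $\bar b=b\vee\sup_{[s,t]}C$, and suppose $\bar b_i>b_i$. For $\ell\in(b_i,\bar b_i)$, the time $r=\inf\{r'\ge s:C_{r',i}>\ell\}$ lies in the support of $\ud\xi_i^+$. So $w_i(C_r,D_r)=-q_i^+$, and $\ell\le C_{r,i}\le\bar b_i$. By Lemma \ref{le:basic}(b), $w_i$ still equals $-q_i^+$ if we raise $D_r$ to $y$ and the other coordinates of $C_r$ to those of $\bar b$. Letting $\ell\uparrow\bar b_i$ gives $w_i(\bar b,y)=-q_i^+$.

This holds whenever $\bar b_i>b_i$, so $\pi(\bar b,y)=\pi(b,y)=b$ by Lemma \ref{le:basic}(d). Then $w_i(\bar b,y)=q_i^-$ by (c), which contradicts $q_i>0$.
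\end{proof}

With its mirror, the lemma shows that, whenever $C_s$ is stable at $D_s$,
\begin{equation}\label{sand}
\pi\big(C_s,\min_{[s,t]}D\big)\le C_t\le\pi\big(C_s,\max_{[s,t]}D\big).
\end{equation}

\subsection{Continuity and the optimal boundaries}

\begin{Lemma}\label{le:cont}
\begin{itemize}
\item[(a)] $\pi$ is continuous at $(c,d)$ if $c$ is stable at $d$.
\item[(b)] Let $c^k$ be stable at $d_k$, with $(c^k,d_k)\to(c,d)\in\R^n\times J$. If $d$ is not the lower endpoint of $J$, then $\pi(c,d)\le c$.
\item[(c)] Over the interior of $J$, the set of stable pairs is closed and $\pi$ is continuous.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By monotonicity $\pi$ is locally bounded. Let $c^*$ be a limit point of $\pi$ at an arbitrary $(c,d)$. By Lemma \ref{le:basic}(c), $w_i(c^*,d)=-q_i^+$ if $c_i^*>c_i$, and $w_i(c^*,d)=q_i^-$ if $c^*_i<c_i$. By Lemma \ref{le:basic}(d),
\begin{equation}\label{limpt}
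\pi(c^*,d)=\pi(c,d).
\end{equation}
If $c$ is stable, then $\pi(c^*,d)=c$. In a coordinate where $c_i^*\ne c_i$, Lemma \ref{le:basic}(c) would now give $w_i(c^*,d)$ the opposite extreme value. Hence $c^*=c$.

(b) We first claim that the optimal process from $(c',d')$, with $c'\le c$ and $d'<d$, stays below $c$ on $[0,T_d)$. Indeed, for large $k$, the process from $(c'\wedge c^k,d')$ stays below $c^k$ until $T_{d_k}$ by Lemma \ref{le:trap}. These processes converge in $\|\cdot\|$, and $\liminf T_{d_k}\ge T_d$. The claim follows.

Let $\hat c=\pi(c,d)$ and suppose $\hat c_j>c_j$. Let $C$ be optimal from $(\hat c,d)$, let $\tau_\eps$ be the exit time of $D$ from $(d-\eps,d+\eps)$, and put $A=\{i\in I:w_i(\hat c,d)=-q_i^+\}$. By (a) and \eqref{sand}, $C$ stays uniformly close to $\hat c$ up to $\tau_\delta$ when $\delta$ is small. Goods outside $A$ are then not bought. So we can fix $\delta$ such that, up to $\tau_\delta$, $C$ is bounded and
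\[
C_j\ge(\hat c_j+c_j)/2,\qquad C_i\le\hat c_i\le c_i\quad(i\notin A).
\]
Let $\tau=\tau_\eps$ with $\eps<\delta/2$. For $i\in A$,
\begin{equation}\label{eps2}
\E\big[e^{-\rho\tau}(p_{\tau,i}+q_i^+)\big]=-\E\int_0^\tau e^{-\rho t}\big(G_i(C_t,D_t)+\rho q_i^+\big)\ud t=O(\eps^2).
\end{equation}
On $\{D_\tau=d-\eps\}$, compare $C_{\tau+\cdot}$ with the optimal process from $(C_\tau\wedge c,d-\eps)$. By the claim, the $j$-th coordinate of the first exceeds that of the second by at least $(\hat c_j-c_j)/2$ until the demand leaves $(d-\delta,d)$. The expected discounted length of this period is at least a constant times $\eps$. So \eqref{comp}, with infinite horizon, gives a constant $\kappa>0$ such that
\[
\kappa\eps\le\sum_{i\in A}(p_{\tau,i}+q_i^+)\qquad\text{on }\{D_\tau=d-\eps\}.
\]
Since $\E[e^{-\rho\tau};D_\tau=d-\eps]\ge1/3$ for small $\eps$, this contradicts \eqref{eps2}.

(c) Closedness follows from (b) and its mirror. Then $c^*$ in \eqref{limpt} is stable, so $c^*=\pi(c,d)$.
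\end{proof}

\begin{Proposition}\label{pr:bd}
Fix the frozen coordinates, and let $y\in J$ be different from the lower endpoint of $J$. There is exactly one state $\Gamma^+(y)$ which is stable at $y$ and has $w(\Gamma^+(y),y)=-q^+$ on $I$. It is the least stable state at $y$, and $\pi(c,y)=\Gamma^+(y)$ for $c\le\Gamma^+(y)$. It is continuous and nondecreasing in $y$ and in the frozen coordinates. If $c\le\Gamma^+(y)$ and $d\le y$, then
\begin{equation}\label{hit}
C_{T_y}=\Gamma^+(y)\quad\text{and}\quad p_{T_y}=-q^+\text{ on }I,\qquad\text{whenever }T_y<\infty .
\end{equation}
\end{Proposition}

\begin{proof}
We first bound the stable states from below. Fix $d<y$ in $J$. Let $b$ be stable at $y$, and let $b^-$ be the negative part of $b_I$. Let $C$ be optimal from $(b,d)$, and let $C^0$ be optimal when $b_I$ is replaced by $0$. We have $C\le b$ until $T_y$. With $\vartheta=\E\int_0^{T_y}e^{-\rho t}\ud t>0$, \eqref{comp} gives
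\[
\sqrt\vartheta\,|b^-|-\|C^0\|\le\|(C^0-C)^+\|\le\big(|q|\,|b^-|/\lambda\big)^{1/2},
\]
which bounds $|b^-|$.

Consequently, if $c_I$ is low enough, $\pi(c,y)$ exceeds $c$ in every coordinate of $I$. This state has the required property by Lemma \ref{le:basic}(c), and it is unique by (d). The order properties follow from the monotonicity of $\pi$. A limit point $c^*$ of $\Gamma^+$ at $y$ has $w(c^*,y)=-q^+$ on $I$, so $\pi(c^*,y)\ge c^*$. It is stable by Lemma \ref{le:cont}(b), which proves continuity. Finally, $C_{T_y}$ is stable at $y$, and it is at most $\Gamma^+(y)$ by Lemma \ref{le:trap}.
\end{proof}

The mirror statement defines the greatest stable state $\Gamma^-(x)$, at which $w=q^-$ on $I$.

\begin{Definition}
For $J=\Oc$, we write $\Gamma_I^\pm(d;c)\in\R^n$ for these states when the goods outside $I$ are frozen at their values in $c$, and call them the \emph{optimal boundaries}. Thus $\Gamma^\pm_\emptyset(d;c)=c$. For the original problem we write $\Gamma^\pm(d)=\Gamma^\pm_N(d;c)$. For $x<y$, we say that $I$ is \emph{saturated on $[x,y]$ at $c$} if
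\[
\Gamma_I^-(x;c)\le\Gamma_I^+(y;c).
\]
\end{Definition}

By Lemma \ref{le:basic}(b) and $q_i>0$, the boundaries of the original problem satisfy
\begin{equation}\label{strict}
\Gamma^+(d)_i<\Gamma^-(d)_i\qquad\text{for all }i\in N,\ d\in\Oc .
\end{equation}

\section{Return-point memory and the structure of the solution}

In this section $\pi$ and $w$ refer to the original problem.

\subsection{Loops}

A pair $(a,b)$ is a \emph{loop over $[x,y]$}, where $x<y$, if $a=\pi(b,x)$ and $b=\pi(a,y)$. Then $a\le b$. The \emph{moving set} of the loop is $\{i:a_i<b_i\}$. The goods that do not move in a loop may well be adjusted later. We show that this has no effect on the loop.

\begin{Proposition}\label{pr:loop}
\begin{itemize}
\item[(a)] If $b$ is stable at $y$ and $I$ is saturated on $[x,y]$ at $b$, then $\pi(b,x)\le\Gamma_I^-(x;b)$.
\item[(b)] If $(a,b)$ is a loop over $[x,y]$ with moving set $I$, then $a=\Gamma^-_I(x;b)$ and $b=\Gamma_I^+(y;b)$.
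\end{itemize}
\end{Proposition}

\begin{proof}
Below, $C'$ is optimal for the problem frozen at $b$ outside $I$.

(a) Start $C$ from $(b,x)$ and $C'$ from $(\Gamma_I^-(x;b),x)$. Until $T_y$ we have $C\le b$, hence $C\le C'$ outside $I$. On $I$ we have $p_0'=q^-$, and $p'_{T_y}=-q^+$ by saturation and \eqref{hit}. Lemma \ref{le:comp} gives $C_0\le C_0'$.

(b) Let $d<y$ be close to $y$, and put $c=\pi(a,d)\in[a,b]$. By continuity, $c_i>a_i$ for $i\in I$, so $w(c,d)=-q^+$ on $I$. Start $C$ from $(c,d)$ and $C'$ from $(\Gamma_I^+(d;b),d)$, and let $\tau=T_x\wedge T_y$. Until $\tau$ the process $C$ stays in $[a,b]$, so $C=C'$ outside $I$.

If $D_\tau=y$, then $p'_\tau=-q^+$ on $I$. If $D_\tau=x$, then $a\le C_\tau=\pi(C_\tau,x)\le\pi(b,x)=a$, so $p_\tau=w(a,x)=q^-$ on $I$. In both cases $p_\tau\ge p'_\tau$ on $I$, and Lemma \ref{le:comp} gives $c\le\Gamma_I^+(d;b)$. Letting $d\uparrow y$ and using the mirror argument, we obtain
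\[
\Gamma_I^-(x;b)\le a\le b\le\Gamma_I^+(y;b).
\]
So $I$ is saturated, and (a) and its mirror give the reverse inequalities.
\end{proof}

\subsection{Optimal control}

Fix $t\ge0$ and put $t_0=0$. For $k\ge1$, let $t_k$ be the last time at which $D$ attains its maximum (if $k$ is odd) or its minimum (if $k$ is even) over $[t_{k-1},t]$. Put $d_k=D_{t_k}$, and stop if $t_k=t$. These \emph{nested extrema} satisfy $d_2<d_4<\dots<d_3<d_1$.

\begin{Theorem}[Optimal control]\label{th:control}
Let $C$ be optimal from $(c,d)$, and let
\[
T^*=\inf\big\{t\ge0:\ \Gamma^-\big(\min_{[0,t]}D\big)\le\Gamma^+\big(\max_{[0,t]}D\big)\big\}.
\]
Almost surely, $C$ has no jump after time $0$, and the following holds for all $t\ge T^*$. If $c\le\Gamma^+(d)$, it holds for all $t\ge0$. Define $c^1=\Gamma^+(d_1)$ and
\[
c^{k+1}=\begin{cases}
\min\big\{\Gamma^-_I(d_{k+1};c^k):\ I\text{ saturated on }[d_{k+1},d_k]\text{ at }c^k\big\},&k\text{ odd},\\[3pt]
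\max\big\{\Gamma^+_I(d_{k+1};c^k):\ I\text{ saturated on }[d_k,d_{k+1}]\text{ at }c^k\big\},&k\text{ even}.
\end{cases}
\]
These sets have a least, respectively greatest, element. The sequence $(c^k)$ is finite or eventually constant, and $C_t$ is its final value.
\end{Theorem}

\begin{proof}
$C_t$ is stable at $D_t$ for all rational $t$. By Lemma \ref{le:cont}(c) the same holds for all $t$, and for $C_{t-}$ if $t>0$. Letting $s\uparrow t$ in \eqref{sand} gives $C_t=C_{t-}$.

Suppose $D_s$ is the minimum and $D_t$ the maximum of $D$ on $[s,t]$. Then $C_s\le C_t\le\pi(C_s,D_t)$ by \eqref{sand}. Applying $\pi(\cdot,D_t)$ to the first inequality yields
\begin{equation}\label{rate}
C_t=\pi(C_s,D_t).
\end{equation}
The same holds with minimum and maximum exchanged.

Assume $c\le\Gamma^+(d)$. By Lemma \ref{le:trap} and stability, $C_{t_1}=\Gamma^+(d_1)$. By \eqref{rate}, $C_{t_{k+1}}=\pi(C_{t_k},d_{k+1})$. We claim that any two consecutive terms form a loop. For the first two, this holds because $C_{t_2}\le\Gamma^+(d_1)$. Next, let $(a,b)$ be a loop over $[x,y]$, let $x<y'\le y$, and put $b'=\pi(a,y')$. Then $a\le b'\le b$, so
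\[
a=\pi(a,x)\le\pi(b',x)\le\pi(b,x)=a .
\]
Thus $(a,b')$ is a loop over $[x,y']$. This argument and its mirror prove the claim by induction.

Proposition \ref{pr:loop} and its mirror now show that $C_{t_k}=c^k$, the extremum being attained at the moving set. If the sequence is infinite, then $t_k\uparrow t_\infty$ and $D$ is constant on $[t_\infty,t]$, so $(c^k,d_k)\to(C_t,D_t)$. Whenever $c_i^{k+1}\ne c_i^k$, the values of $w_i$ at the two ends of the loop differ by $q_i$. Since $w$ is continuous, this happens only finitely often.

For general $c$, let $C^\flat\le C\le C^\sharp$ be the optimal processes from $c\wedge\Gamma^+(d)$, $c$ and $c\vee\Gamma^-(d)$. By \eqref{strict}, $T^*>0$. On $\{T^*<\infty\}$, let $[x,y]$ be the range of $D$ up to $T^*$. Then $\Gamma^-(x)\le\Gamma^+(y)$ and $D_{T^*}\in\{x,y\}$; say $D_{T^*}=y$. At an earlier time when $D=x$ we had $C^\sharp=\Gamma^-(x)$. Lemma \ref{le:trap} gives $C^\sharp_{T^*}\le\Gamma^+(y)\le C^\flat_{T^*}$. By the flow property, the three processes coincide from $T^*$ on.
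\end{proof}

\begin{Remark}
The time $T^*$ does not depend on $c$. It is a.s.\ finite if $D$ is recurrent and $N$ is saturated on some interval. For $c\ge\Gamma^-(d)$, the mirror formula holds from time $0$.
\end{Remark}

\section{Characterization of the optimal boundaries}

It remains to find the $\Gamma_I^\pm$. In the next two subsections $I$, $J$ and the frozen coordinates are again arbitrary and omitted from the notation.

\subsection{Reflecting the demand}

\begin{Proposition}\label{pr:myop}
Let $y$ be interior to $J$, and mark with a tilde the problem with demand reflected in $\tilde J=J\cap(-\infty,y]$.
\begin{itemize}
\item[(a)] $\tilde\Gamma^+=\Gamma^+$ wherever $\tilde\Gamma^+$ is defined.
\item[(b)] If $c\le\Gamma^+(y)$ and $d\le y$, then $\tilde C=C$ and $\tilde p_I=p_I$ on $[0,T_y]$.
\item[(c)] For $x<y$, we have $\Gamma^-(x)\le\Gamma^+(y)$ if and only if $\tilde\Gamma^-(x)\le\Gamma^+(y)$, and then $\tilde\Gamma^-(x)=\Gamma^-(x)$.
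\end{itemize}
\end{Proposition}

\begin{proof}
Let $d<y$ and $c\le\Gamma^+(y)\wedge\tilde\Gamma^+(y)$. The two demands agree until $T_y$, and $p_{T_y}=\tilde p_{T_y}=-q^+$ on $I$ by \eqref{hit}. Lemma \ref{le:comp}, used in both directions, gives $C=\tilde C$ on $[0,T_y)$. Taking $c_I$ low, we get $\tilde\Gamma^+(d)=\Gamma^+(d)$. This extends to $d=y$ by continuity, and (a) and (b) follow. By (b), a state below $\Gamma^+(y)$ is stable at $x$ with $w=q^-$ on $I$ for one problem exactly when it is so for the other. This is (c).
\end{proof}

Applying the proposition at $y$, and then its mirror at $x$, we obtain the following principle.

\begin{Corollary}\label{cor:myop}
Let $x<y$ in $\Oc$. The inequality $\Gamma^-(x)\le\Gamma^+(y)$ holds for the original demand if and only if it holds for the demand reflected in $[x,y]$. In that case the states $\Gamma^-(x)$ and $\Gamma^+(y)$ are the same in the two problems.
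\end{Corollary}

\subsection{The value function along the boundaries}

Define $F^\pm(d)=v(\Gamma^\pm(d),d)\pm q^\pm\cdot\Gamma^\pm(d)$. The optimal capacity leaves the boundary as soon as the demand turns back. Nevertheless, $F^+$ can be computed as if it stayed there.

\begin{Proposition}\label{pr:ode}
Let $H(d)=h^+(\Gamma^+(d),d)$. In the interior of $J$, $F^+$ is of class $C^2$ and $\Lc F^+=H$. At a reflecting upper endpoint, the left derivative of $F^+$ is zero. If $J=\Oc$, then $R|H|<\infty$ and $F^+=RH$.
\end{Proposition}

\begin{proof}
Let $u(c,d)=v(c,d)+q^+\cdot c$. This function is convex in $c_I$, and its gradient in $c_I$ vanishes when $c\le\Gamma^+(d)$. So $u(c,d)\ge F^+(d)$, with equality when $c\le\Gamma^+(d)$.

Let $\tau$ be the exit time from an interval $(x_1,x_2)\ni d$ whose closure is interior to $J$. In \eqref{ibp}, first keep the capacity at $\Gamma^+(x_1)$ until $\tau$. Then use instead the optimal process $C$ from $(\Gamma^+(d),d)$, and drop the term $q\cdot\ud\xi^-$ up to $\tau$. This gives
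\begin{equation}\label{two}
\E\int_0^\tau e^{-\rho t}h^+(C_t,D_t)\ud t\le F^+(d)-\E\big[e^{-\rho\tau}F^+(D_\tau)\big]\le\E\int_0^\tau e^{-\rho t}h^+(\Gamma^+(x_1),D_t)\ud t .
\end{equation}
By \eqref{sand} and the continuity of $\pi$ and $\Gamma^+$, both values of $h^+$ equal $H(D_t)+o(1)$ as $x_2-x_1\to0$, uniformly on compact sets.

Now fix $(x_1,x_2)$ and subdivide it by a finite grid containing $d$. Sum \eqref{two} along the successive passages of $D$ between neighbouring grid points, and let the mesh tend to $0$. We get
\begin{equation}\label{dyn}
F^+(d)=\E\Big[\int_0^\tau e^{-\rho t}H(D_t)\,\ud t+e^{-\rho\tau}F^+(D_\tau)\Big].
\end{equation}
Since $H$ is continuous, the differential equation follows. At a reflecting upper endpoint $y$, \eqref{two} holds with $d=y$, $x_1=y-\eps$ and $\tau=T_{y-\eps}$. As $\E\tau=O(\eps^2)$, we get $F^+(y)-F^+(y-\eps)=O(\eps^2)$.

Finally let $J=\Oc$, and let $f$ be a large multiple of $1+|g(0,\cdot)|+|G(0,\cdot)|^2$. Strong convexity gives $h^+\ge-f$. Comparing with a constant capacity, we get $|F^+|\le Rf$. Let $(x_1,x_2)\uparrow\Oc$ in \eqref{dyn}. The last term tends to $0$, and monotone convergence applies to $H+f$.
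\end{proof}

\subsection{Elimination of a good}

We return to the original problem. For $j\in N$ and $z\in\R$, let $\Gamma^\pm_{-j}(d;z)$ be the boundaries when good $j$ alone is frozen, at the level $z$. Define the \emph{effective costs} of good $j$ by
\[
H_j^\pm(z,d)=h^\pm\big(\Gamma_{-j}^\pm(d;z),d\big),
\]
and set
\[
\Psi_j^\pm(z,d)=\int_{d_{\min}}^d\psi\,H_j^\pm(z,\cdot)\,m',\qquad
\Phi_j^\pm(z,d)=\int_d^{d_{\max}}\varphi\,H_j^\pm(z,\cdot)\,m' .
\]
These integrals converge by Proposition \ref{pr:ode}. They involve only boundaries of problems with $n-1$ adjustable goods.

\begin{Theorem}[Characterization of the boundaries]\label{th:main}
The functions $\Psi_j^\pm,\Phi_j^\pm$ are differentiable in $z$. Fix $y\in\Oc$, and consider the following system in the unknowns $j\in N$, $z\in\R$, $x\in(d_{\min},y)$:
\begin{equation}\label{sys}
\begin{cases}
\partial_z\Psi_j^+(z,y)=\partial_z\Psi_j^-(z,x),\\
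\partial_z\Phi_j^+(z,y)=\partial_z\Phi_j^-(z,x),\\
\Gamma^-_{-j}(x;z)\le\Gamma^+_{-j}(y;z).
\end{cases}
\end{equation}
\begin{enumerate}
\item A triple $(j,z,x)$ solves \eqref{sys} if and only if $\Gamma^-(x)\le\Gamma^+(y)$ and $\Gamma^-(x)_j=\Gamma^+(y)_j=z$. For every solution,
\[
\Gamma^+(y)=\Gamma^+_{-j}(y;z),\qquad\Gamma^-(x)=\Gamma^-_{-j}(x;z).
\]
\item If \eqref{sys} has no solution, then $(j,z)\mapsto\Psi_j^+(z,y)$ attains its minimum on $N\times\R$, and $\Gamma^+(y)=\Gamma^+_{-j}(y;z)$ for every minimizer.
\end{enumerate}
The mirror statement determines $\Gamma^-$. Applied to the frozen problems, these statements determine all the boundaries $\Gamma_I^\pm$ by induction on $|I|$, starting from $\Gamma_\emptyset^\pm(d;c)=c$.
\end{Theorem}

\begin{proof}
In Steps 1 and 2, good $j$ is frozen at $z$, and $F^\pm(d;z)$, $u$, $w$ refer to this frozen problem.

\smallskip
\emph{Step 1: the effect of one reflection.} Let $J$ be arbitrary. We have $F^+(d;z)=u(c,d)$ when $c_j=z$ and the other coordinates of $c$ are low enough. With the mirror identity, this gives
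\[
P^\pm(d;z):=\partial_zF^\pm(d;z)=w_j\big(\Gamma^\pm_{-j}(d;z),d\big)\pm q_j^\pm .
\]
Moreover $P^\pm$ is Lipschitz in $z$, with the constant of Lemma \ref{le:basic}(a).

Reflect the demand at an interior point $y$, as in Proposition \ref{pr:myop}. For $d\le y$ let $\chi(d)=\E[e^{-\rho T_y}\mid D_0=d]$. Then $\Lc\chi=0$, and $\chi'(y)$ is positive and continuous in $y$. Put $\gamma(z)=(\tilde F^+-F^+)(y;z)$, so that $\gamma'(z)=(\tilde P^+-P^+)(y;z)$. By Proposition \ref{pr:myop}(b), \eqref{hit} and the flow property,
\begin{equation}\label{shift}
(\tilde u-u)(c,d)=\gamma(z)\chi(d),\qquad(\tilde w_j-w_j)(c,d)=\gamma'(z)\chi(d),
\end{equation}
for $d\le y$ and $c\le\Gamma^+_{-j}(y;z)$ with $c_j=z$. In particular $\tilde F^+=F^++\gamma\chi$. The boundary condition of Proposition \ref{pr:ode} gives
\begin{equation}\label{gam}
\partial_dF^+(y;z)=-\gamma(z)\chi'(y).
\end{equation}
Hence $\partial_dF^+(y;\cdot)$ has a Lipschitz derivative, locally uniformly in $y$. The mixed derivative $\partial_z\partial_dF^+$ is therefore a locally uniform limit of difference quotients that are continuous in $y$, and so it is jointly continuous. By Schwarz's theorem, $P^+$ is differentiable in $d$, and
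\begin{equation}\label{neu}
\partial_dP^+(y;z)+\gamma'(z)\chi'(y)=0.
\end{equation}
For $J=\Oc$, it follows from this, its mirror, Proposition \ref{pr:ode} and \eqref{wr} that
\begin{equation}\label{wr2}
\partial_z\Psi_j^\pm=\frac{P^\pm\psi'-\psi\,\partial_dP^\pm}{S'},\qquad
\partial_z\Phi_j^\pm=\frac{\varphi\,\partial_dP^\pm-P^\pm\varphi'}{S'} .
\end{equation}

\emph{Step 2: the meaning of the two equations.} Assume $a:=\Gamma^-_{-j}(x;z)\le b:=\Gamma^+_{-j}(y;z)$. Let $w^{x,y}$ refer to the frozen problem with demand reflected in $[x,y]$. We claim that the two equations in \eqref{sys} are equivalent to
\begin{equation}\label{npv}
w_j^{x,y}(b,y)=-q_j^+,\qquad w_j^{x,y}(a,x)=q_j^- .
\end{equation}
We drop $z$ from the notation. Reflect the original demand at $y$. By \eqref{shift} and \eqref{neu}, this adds to $w_j$, on states below $b$, a multiple $\ell_1$ of $\psi$ such that $(P^++\ell_1)'(y)=0$. By Proposition \ref{pr:myop}(c), $\tilde P^-=P^-+\ell_1$ on $(d_{\min},x]$.

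Now reflect also at $x$, and use the mirror of Step 1 with $J=(d_{\min},y]$. On states above $a$, this adds a multiple $\ell_2$ of $\chi_2(d)=\E[e^{-\rho T_x}\mid \tilde D_0=d]$ such that $(\tilde P^-+\ell_2)'(x)=0$. Here $\Lc\chi_2=0$, $\chi_2'(x)<0$ and $\chi_2'(y)=0$. Thus $f^\pm=P^\pm+\ell_1+\ell_2$ satisfy
\[
f^+(y)=w_j^{x,y}(b,y)+q_j^+,\qquad f^-(x)=w_j^{x,y}(a,x)-q_j^-,\qquad(f^+)'(y)=(f^-)'(x)=0.
\]
The Wronskian of two solutions of $\Lc\ell=0$, divided by $S'$, is constant. By \eqref{wr2}, the two equations in \eqref{sys} therefore say that
\[
f^+(y)\,\frac{\ell'(y)}{S'(y)}=f^-(x)\,\frac{\ell'(x)}{S'(x)}\qquad\text{for every solution of }\Lc\ell=0 .
\]
Taking $\ell=\chi_2$ and then $\ell=\psi$, we see that this is equivalent to $f^-(x)=f^+(y)=0$. The claim is proved.

\smallskip
\emph{Step 3: proof of 1.} Suppose \eqref{sys} holds, and reflect the demand in $[x,y]$. By Corollary \ref{cor:myop}, $a$ and $b$ are still the boundaries of the frozen problem at $x$ and $y$. Its optimal processes from $(a,x)$ and $(b,y)$ stay in $[a,b]$ forever, by Lemma \ref{le:trap} and its mirror. By Lemma \ref{le:basic}(b) and \eqref{npv}, they satisfy $-q_j^+\le p_{t,j}\le q_j^-$. Hence they satisfy \eqref{foc} for all the goods, and they remain optimal when good $j$ is released. So $a\le b$ are the boundaries at $x$ and $y$ of the reflected problem with $n$ goods. Corollary \ref{cor:myop} gives $a=\Gamma^-(x)$ and $b=\Gamma^+(y)$.

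Conversely, suppose $a:=\Gamma^-(x)\le b:=\Gamma^+(y)$ and $a_j=b_j=z$. These states are also the boundaries of the reflected problem with $n$ goods. Its optimal processes from $(a,x)$ and $(b,y)$ stay in $[a,b]$, so they never move good $j$. They are therefore optimal for the frozen reflected problem, with the same $p$. Thus $a,b$ are the boundaries of that problem, and \eqref{npv} holds. Corollary \ref{cor:myop} and Step 2 give \eqref{sys}.

\smallskip
\emph{Step 4: proof of 2.} Let $b=\Gamma^+(y)$. Suppose $\Gamma^-(x)\le b$ for some $x$. By continuity and \eqref{strict}, there is a largest such $x$, it is smaller than $y$, and equality holds there in some coordinate. By part 1, \eqref{sys} then has a solution.

So assume there is no such $x$. For $x<y$, the state $\pi(b,x)\le b$ cannot be smaller than $b$ in every coordinate, since it would then equal $\Gamma^-(x)$. By monotonicity, there is a single good $k$ with $\pi_k(b,x)=b_k$ for all $x\le y$. Reflect the demand at $y$. By Proposition \ref{pr:myop}(b) and \eqref{sand}, the optimal process from $(b,y)$ never moves good $k$.

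Let $M=\min_c\,[\tilde v(c,y)+q^+\cdot c]$, where no good is frozen. If good $j$ is frozen at $z$, the corresponding minimum is, by \eqref{gam} and \eqref{wr},
\[
\tilde F^+(y;z)=F^+(y;z)-\frac{\psi(y)}{\psi'(y)}\,\partial_dF^+(y;z)=\frac{S'(y)}{\psi'(y)}\,\Psi_j^+(z,y).
\]
It is at least $M$, with equality for $(j,z)=(k,b_k)$. Let $(j,z)$ be any minimizer and $b'=\Gamma^+_{-j}(y;z)$. The frozen optimal process from $(b',y)$ attains $M$. Hence, in the reflected problem with $n$ goods, $b'$ is stable and $\tilde w(b',y)=-q^+$. So $b'=\tilde\Gamma^+(y)=b$.

Finally, a frozen problem satisfies Assumption \ref{as:g} in its adjustable goods, which justifies the induction.
\end{proof}

\begin{Remark}
For $n=1$ the order condition is automatic and $\partial_zH^\pm=G\pm\rho q^\pm$. Using \eqref{wr} with $F=1$, the system becomes
\[
\int_x^y\ell\,G(z,\cdot)\,m'+q^-\frac{\ell'(x)}{S'(x)}+q^+\frac{\ell'(y)}{S'(y)}=0,\qquad\ell\in\{\psi,\varphi\}.
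\]
These are the equations obtained for quadratic costs in \cite[Section 5.2]{FP}. For general $n$, the index $j$ is the last good to be sold when the demand falls from $y$. It may depend on $y$, and the order condition selects it.
\end{Remark}

\section{Quadratic cost: the solution in closed form}

Let
\[
g(c,d)=\tfrac12\,c\cdot Qc-\beta_0(d)\cdot c+\alpha_0(d).
\]
Here $Q$ is symmetric and positive definite with nonpositive off-diagonal entries. The functions $\alpha_0,\beta_0$ are continuous, $\beta_0$ is nondecreasing, and $R(|\alpha_0|+|\beta_0|^2)<\infty$. Then Assumption \ref{as:g} holds. Every principal submatrix $Q_{II}$ has a nonnegative inverse; see \cite{CPS} for this fact and for the linear complementarity problem used below.

Changing the frozen coordinates only translates the adjustable ones. So $\Gamma^\pm_I(d;c)-\Gamma_I^\pm(d;0)$ depends neither on $d$ nor on the sign, and saturation does not depend on $c$.

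For $x<y$, let $\beta^{x,y}$ be the solution of $\Lc\beta=\beta_0$ on $[x,y]$ with $\beta'(x)=\beta'(y)=0$. It is the expected discounted integral of $\beta_0$ along the demand reflected in $[x,y]$. For reflection at $y$ only, the corresponding value at $y$ is
\[
\beta^{d_{\min},y}(y)=\frac{S'(y)}{\psi'(y)}\int_{d_{\min}}^y\psi\,\beta_0\,m' .
\]
Put $B(x,y)=\beta^{x,y}(y)-\beta^{x,y}(x)$, and let $Z=Z(x,y)$ be the unique solution of
\begin{equation}\label{lcp}
Z\ge0,\qquad QZ-B(x,y)+q\ge0,\qquad Z\cdot\big(QZ-B(x,y)+q\big)=0 .
\end{equation}
Finally, set
\[
I(x,y)=\{i:Z_i(x,y)>0\},\qquad\Delta(x,y)=\Gamma^+_{I(x,y)}(y;0)-\Gamma^-_{I(x,y)}(x;0).
\]

\begin{Theorem}\label{th:quad}
\begin{enumerate}
\item Every loop $(a,b)$ over $[x,y]$ has moving set $I(x,y)$, and $b-a=\Delta(x,y)$. Hence, at the times covered by Theorem \ref{th:control},
\begin{equation}\label{prei}
C_t=\Gamma^+(d_1)-\Delta(d_2,d_1)+\Delta(d_2,d_3)-\Delta(d_4,d_3)+\cdots,
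\end{equation}
where only finitely many terms are nonzero.
\item Fix $y$, and let $x_j=\sup\{x<y:j\in I(x,y)\}$, with $\sup\emptyset=d_{\min}$. The coordinates of $b=\Gamma^+(y)$ are given, in order of increasing $x_j$, by
\begin{equation}\label{back}
b_j=\Big[Q_{KK}^{-1}\Big(\rho\,\beta_K^{x_j,y}(y)-\rho\,q_K^+-Q_{KK^c}\,b_{K^c}\Big)\Big]_j,\qquad K=\{i:x_i\ge x_j\}.
\end{equation}
The mirror formula gives $\Gamma^-$. The same formulas, with the data restricted to $I$, give $\Gamma^\pm_I(\cdot\,;0)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. In the problem reflected in $[x,y]$, let $b^\circ$ be the least stable state at $y$, and let $a^\circ=\pi(b^\circ,x)$. The optimal processes $C\ge C'$ from $(b^\circ,y)$ and $(a^\circ,x)$ stay in $[a^\circ,b^\circ]$. So
\[
Z^\circ=\E\int_0^\infty e^{-\rho t}(C_t-C_t')\,\ud t
\]
is nonnegative, and its support is $I^*=\{i:a_i^\circ<b_i^\circ\}$. Moreover $QZ^\circ-B=p_0-p_0'\ge-q$, with equality on $I^*$. Thus $Z^\circ=Z$ and $I^*=I(x,y)$. Both processes are also optimal when the goods outside $I^*$ are frozen, and $a^\circ,b^\circ$ are the boundaries of that problem. By Corollary \ref{cor:myop}, $I^*$ is saturated on $[x,y]$ and $b^\circ-a^\circ=\Delta(x,y)$.

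Now let $(a,b)$ be a loop of the original problem, with moving set $I$. By Proposition \ref{pr:loop}(b) and Corollary \ref{cor:myop}, $a$ and $b$ are the boundaries of the reflected problem frozen outside $I$. The same computation gives a vector $Z'\ge0$ with support $I$ and $(QZ'-B+q)_I=0$. Then
\[
Q_{II}(Z-Z')_I\ge-Q_{II^c}Z_{I^c}\ge0,
\]
so $Z_I\ge Z'_I$ and $I\subset I^*$. In particular $a=b$ outside $I^*$. Proposition \ref{pr:loop}(a) and its mirror, applied to $I^*$, give $b-a\ge\Delta(x,y)$. Hence $I=I^*$, and $b-a=\Delta(x,y)$ by Proposition \ref{pr:loop}(b). Formula \eqref{prei} follows, since consecutive terms of $(c^k)$ form loops.

2. For each $x<y$, the pair $(\pi(b,x),b)$ is a loop. By part 1, and since $\pi$ is monotone and continuous, $\pi_j(b,x)<b_j$ exactly when $x<x_j$. Also $x_j<y$, because $w_j(b,y)=-q_j^+\ne q_j^-$.

Suppose $x_j>d_{\min}$. For $x$ slightly below $x_j$ the moving set is $K$. Proposition \ref{pr:loop}(b) and continuity give $b=\Gamma_K^+(y;b)$ and $\pi(b,x_j)=\Gamma_K^-(x_j;b)$. Freeze the goods outside $K$ and reflect the demand in $[x_j,y]$. By Corollary \ref{cor:myop} and Lemma \ref{le:trap}, the optimal process $C$ from $(b,y)$ has $p_0=-q^+$ on $K$ and never moves good $j$. If $x_j=d_{\min}$, then $K=N$, and the same holds for the demand reflected at $y$, as in Step 4 above.

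In both cases $X=\rho\,\E\int_0^\infty e^{-\rho t}C_t\,\ud t$ agrees with $b$ on $K^c\cup\{j\}$, and $(QX)_K=\rho\,(\beta^{x_j,y}(y)-q^+)_K$. Solving for $X_K$ and taking the $j$-th coordinate gives \eqref{back}.
\end{proof}

In the language of hysteresis, \eqref{prei} is Everett's formula for a Preisach operator \cite{Ma}, here with vector values.

We now specialize to $\beta_0(d)=\theta(d)\,k$, where $\theta$ is scalar and nondecreasing and $k$ has positive components. Then $B(x,y)=s\,k$ with $s=\theta^{x,y}(y)-\theta^{x,y}(x)$, where $\theta^{x,y}$ is defined from $\theta$ as $\beta^{x,y}$ was from $\beta_0$.

Let $\zeta(s)$ solve \eqref{lcp} with $B=sk$. It is continuous, zero for small $s$, and positive for large $s$. It is nondecreasing, by the comparison used for $Z$ and $Z'$ above. So there are numbers $0<s_1<\dots<s_L$, with $L\le n$, and sets $K_1\subsetneq\dots\subsetneq K_L=N$, such that $\zeta$ has support $K_l$ on $(s_l,s_{l+1}]$, where $s_{L+1}=\infty$. On that interval $\zeta_{K_l}=Q_{K_lK_l}^{-1}(sk-q)_{K_l}$. Therefore
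\[
\zeta(s)=\sum_{l=1}^L(s-s_l)^+\,\nu_l,
\]
where the vector $\nu_l$ is supported in $K_l$, and, on $K_l$,
\begin{equation}\label{nu}
\sum_{r\le l}\nu_r=Q^{-1}_{K_lK_l}k_{K_l},\qquad\sum_{r\le l}s_r\nu_r=Q^{-1}_{K_lK_l}q_{K_l},\qquad Q\nu_r=0\quad(r>l).
\end{equation}
The $s_l$ and $\nu_l$ depend only on $Q$, $k$ and $q$.

\begin{Corollary}\label{cor:sum}
Let $X^l$ be the optimal process of the one-good problem with running cost $\frac12z^2-\theta(d)z$, purchase cost $s_l$ and free disposal, started below its investment boundary. At the times covered by Theorem \ref{th:control},
\[
C_t=\rho\,Q^{-1}q^-+\sum_{l=1}^LX_t^l\,\nu_l .
\]
\end{Corollary}

\begin{proof}
Fix $y$, and let $x^1\ge\dots\ge x^L$ be the thresholds of Theorem \ref{th:quad}(2) for the one-good problems. Their investment boundaries are $\gamma_l^+(y)=\rho\,(\theta^{x^l,y}(y)-s_l)$. If $j\in K_l\setminus K_{l-1}$, with $K_0=\emptyset$, then $x_j=x^l$.

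Given $j$, the set $K$ in \eqref{back} is $K_l$, where $l$ is the largest index with $x^l=x_j$. Equation \eqref{back} can be written as
\[
\big[Q_{KK}^{-1}(Qb-\rho q^-)_K\big]_j=\rho\,\big[Q_{KK}^{-1}\big(\theta^{x_j,y}(y)\,k-q\big)_K\big]_j .
\]
Try $b=\rho\,Q^{-1}q^-+\sum_r\gamma_r^+(y)\nu_r$. By \eqref{nu}, the two sides are
\[
\sum_{r\le l}\gamma_r^+(y)\,\nu_{r,j}\qquad\text{and}\qquad\sum_{r\le l}\rho\,\big(\theta^{x_j,y}(y)-s_r\big)\nu_{r,j}.
\]
They agree, because $x^r=x_j$ whenever $r\le l$ and $\nu_{r,j}\ne0$. So this $b$ is $\Gamma^+(y)$. The same computation gives $\Gamma^-=\rho\,Q^{-1}q^-+\sum_r\gamma_r^-\nu_r$, where $\gamma_r^-$ are the one-good disinvestment boundaries.

The problem restricted to $K_l$ has the data $(s_r,\nu_r)_{r\le l}$. Hence $\Delta=\sum_r\Delta_r\nu_r$, where $\Delta_r$ is the loop amplitude of the $r$-th one-good problem. Now apply \eqref{prei} to $C$ and to each $X^r$.
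\end{proof}

\medskip
We close with an illustration. Let $D_t=d+\sigma W_t$ and $\theta(d)=d$, and put $\kappa=\sqrt{2\rho}/\sigma$. On an interval with midpoint $\bar d$ and half-length $r$,
\[
\theta^{x,y}(d)=\frac d\rho-\frac{\sinh\kappa(d-\bar d)}{\rho\kappa\cosh\kappa r}.
\]
Let $r_l>0$ be the unique solution of $r-\kappa^{-1}\tanh\kappa r=\rho s_l/2$. The one-good boundaries are $\gamma_l^\pm(d)=d\mp r_l-\rho s_l/2$. Let $Y^l$ be the process $\sigma W$ reflected in $[-r_l,r_l]$ and started at $r_l$. Corollary \ref{cor:sum} gives
\[
C_t=Q^{-1}\Big(D_t\,k-\frac\rho2\,(q^+-q^-)\Big)-\sum_{l=1}^LY_t^l\,\nu_l .
\]
The optimal capacity is thus an affine function of the demand, corrected by at most $n$ reflected Brownian motions driven by the same noise. The formula holds for every initial capacity as soon as the range of the demand has reached $2r_L$.

\appendix
\section{Appendix}

\noindent\textbf{Proof of Proposition \ref{pr:foc}.}
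\emph{Existence and uniqueness.} By \eqref{ibp}, up to a constant the cost is
\[
\E\int_0^\infty e^{-\rho t}\big[h^+(C_t,D_t)+\rho\,q\cdot\xi_t^-\big]\ud t .
\]
It is bounded below and strongly convex in $C$. So there is at most one minimizer, and a minimizing sequence $C^k$ is Cauchy for $\|\cdot\|$. The processes $\xi^{k,\pm}$ are bounded in $L^1(e^{-\rho t}\ud t\otimes\ud\mathbb P)$. By Koml\'os' theorem, the Ces\`aro means of a subsequence converge a.e. As in \cite[Appendix]{FP} and \cite[Lemmas 4.5--4.7]{KS}, the limits have nondecreasing, right-continuous and adapted versions. By convexity and Fatou's lemma, they define an admissible optimal process.

\emph{An identity.} Suppose $p_I$ is bounded, and let $C'$ be admissible from $c'$. The product rule, localized as in Lemma \ref{le:comp}, gives
\begin{equation}\label{id}
\E\int_0^\infty e^{-\rho t}G(C_t,D_t)\cdot C_t'\,\ud t=p_0\cdot c'+\E\int_0^\infty e^{-\rho t}p_t\cdot\ud C_t' .
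\end{equation}
Put $A(C')=\E\int_0^\infty e^{-\rho t}[(p+q^+)\cdot\ud\xi'^{\,+}+(q^--p)\cdot\ud\xi'^{\,-}]$.

\emph{Necessity.} Let $C$ be optimal, $i\in I$ and $E\in\mathcal F_s$. Adding $\pm\eps\,\mathbf 1_E\mathbf 1_{\{t\ge s\}}e_i$ to $C$ changes the cost by at most $\eps e^{-\rho s}\E[\mathbf 1_E(q_i^\pm\pm p_{s,i})]+O(\eps^2)$. This gives the bounds in \eqref{foc}. By \eqref{id}, replacing $C$ with $c+(1-\eps)(C-c)$ changes the cost by $-\eps A(C)+O(\eps^2)$. So $A(C)=0$, which gives the rest of \eqref{foc}.

\emph{Sufficiency.} If \eqref{foc} holds, convexity and \eqref{id} give, for every admissible $C'$ from $c'$,
\[
\Jc(c',d;C')-\Jc(c,d;C)\ge p_0\cdot(c'-c)+A(C')-A(C)\ge p_0\cdot(c'-c).
\]
So $C$ is optimal and $p_0$ is a subgradient. \hfill$\Box$

\end{document}
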